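\documentclass[10pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\numberwithin{equation}{section}

\title{\textbf{Killing fields on complete hyperk\"ahler manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that triholomorphic Killing fields on complete hyperk\"ahler manifolds grow at most linearly, and that arbitrary Killing fields grow at most like $r\log r$. No assumption is made on curvature, volume growth or topology. It follows that every action of a compact group by holomorphic isometries extends to the complexified group. Hyperk\"ahler quotients of complete manifolds are therefore always complex symplectic quotients and Whitney stratified spaces. We also show that Killing fields on any complete Ricci-flat manifold have polynomial growth.
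\end{abstract}

\tableofcontents

\section{Introduction}

Hyperk\"ahler manifolds form one of the families of Ricci-flat spaces with special holonomy. They owe their name to Calabi.

\begin{definition}{\cite{Calabi79}}
A Riemannian manifold $(M,g)$ is \emph{hyperk\"ahler} if it is equipped with parallel orthogonal complex structures $I,J,K$ such that $IJ=K$.
\end{definition}

Throughout, $M$ is connected. The triple $(I,J,K)$ may be rotated by any element of $\mathrm{SO}(3)$, and we write $\omega_I,\omega_J,\omega_K$ for its K\"ahler forms. A Killing field is \emph{triholomorphic} if it preserves $I$, $J$ and $K$. An action of a compact Lie group $G$ preserving $(g,I,J,K)$ is \emph{tri-Hamiltonian} if there is an equivariant map $\mu=(\mu_I,\mu_J,\mu_K)\colon M\to\mathfrak g^*\otimes\mathbb R^3$ such that
\begin{equation*}
d\langle\mu_q,\xi\rangle=\omega_q(U_\xi,{}\cdot{}),\qquad q=I,J,K,
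\end{equation*}
where $U_\xi$ is the vector field generated by $\xi\in\mathfrak g$. The \emph{hyperk\"ahler quotient} is $\mu^{-1}(0)/G$.

Since the work of Hitchin, Karlhede, Lindstr\"om and Ro\v cek \cite{HKLR}, a basic way to understand this quotient has been to identify it with a complex symplectic quotient by $G^{\mathbb C}$. This requires $G^{\mathbb C}$ to act, that is, the vector fields $IU_\xi$ must be complete. Such actions are called \emph{integrable}. Integrability is usually assumed, or checked from an algebraic description of $M$. It also enters the theory of singular quotients. Dancer and Swann \cite{DS97} partitioned $\mu^{-1}(0)/G$ into hyperk\"ahler manifolds, leaving open whether the partition is a stratification, and Mayrand \cite{Mayrand} proved that it is one for integrable actions.

The difficulty is that $IU_\xi$ is not Killing in general, so completeness of $g$ says nothing directly about its flow. What is missing is a bound on the growth of $|U_\xi|$. A bound of this kind is also a hypothesis in Hitchin's theorem that isometries act trivially on $L^2$ harmonic forms \cite{Hitchin}. For tri-Hamiltonian actions of $T^n$ in dimension $4n$ one can appeal to the classification of complete metrics \cite{Bielawski,DS17}. We know of no earlier bound valid on an arbitrary complete hyperk\"ahler manifold.

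Here we supply such a bound. If $U$ is triholomorphic and $m(r)$ is the maximum of $|U|$ on a ball of radius $r$, then $m(r)/r$ is non-increasing (Theorem~\ref{linear}). This is sharp. A general Killing field satisfies $m(r)=O(r\log r)$ (Theorem~\ref{all}). Consequently integrability is automatic on complete hyperk\"ahler manifolds (Theorem~\ref{complexify}), which settles the stratification question for them. The growth hypothesis in Hitchin's theorem can be dropped on these manifolds as well. On a complete Ricci-flat $n$-manifold we obtain the weaker bound $m(r)=O(r^p)$ with $p=(1+\sqrt{n-1})/2$ (Theorem~\ref{ricci}). We do not know whether the last two estimates can be improved to linear ones.

The hyperk\"ahler results all rest on one comparison theorem, which we prove first, in Section~\ref{general}. Sections~\ref{tri} and~\ref{rotating} apply it with two different comparison functions, and Section~\ref{action} deals with group actions and quotients. The Ricci-flat case needs another argument and is treated independently in Section~\ref{flat}.

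\section{General results}
\label{general}

Let $(M,g,I,J,K)$ be a complete hyperk\"ahler manifold. Fix a point $o$, let $r$ be the distance from $o$, and let $B_s=\{r<s\}$. For a Killing field $U$ we set
\[
m(s)\coloneqq\max_{r\le s}|U|.
\]
If $U\not\equiv0$ then $m(s)>0$ for all $s>0$, since $U$ cannot vanish on an open set.

A \emph{quaternionic line} in $T_yM$ is a subspace $L$ with an orthonormal basis of the form $E,IE,JE,KE$. We denote by $\tr_L$ the trace of a bilinear form restricted to $L$. Our sign convention is that $R(X,Y,Y,X)$ is the sectional curvature of an orthonormal pair. We need the well-known identity
\begin{equation}
\label{curvature}
\sum_{q\in\{1,I,J,K\}}R(qE,Y,Y,qE)=0\qquad\text{for all }E,Y\in T_yM.
\end{equation}
To check it, recall that on a K\"ahler manifold the first Bianchi identity gives
\[
R(E,IE,IY,Y)=R(E,Y,Y,E)+R(IE,Y,Y,IE).
\]
Add the same formula with $JE$ in place of $E$. The left-hand sides cancel, because
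\[
R(JE,IJE,{}\cdot{},{}\cdot{})=-R(JE,JIE,{}\cdot{},{}\cdot{})=-R(E,IE,{}\cdot{},{}\cdot{}).
\]

\begin{prop}
\label{barrier}
For each $y\in M$ there is a smooth function $\rho$ defined near $y$ such that $\rho\ge r^2$ and, at $y$,
\[
\rho=r^2,\qquad |\nabla\rho|^2=4\rho,\qquad \tr_L\Hess\rho=8
\]
for every quaternionic line $L\subset T_yM$.
\end{prop}

\begin{proof}
Let $\gamma\colon[0,1]\to M$ be a minimising geodesic from $o$ to $y$. Extend each $v\in T_yM$ to a parallel field $v(t)$ along $\gamma$. For small $v$ put
\[
\gamma_v(t)\coloneqq\exp_{\gamma(t)}\bigl(t\,v(t)\bigr),\qquad
\rho(\exp_yv)\coloneqq\int_0^1|\gamma_v'|^2\,dt.
\]
The curve $\gamma_v$ joins $o$ to $\exp_yv$, so $\rho\ge r^2$, with equality at $y$. The curves $\sigma\mapsto\gamma_{\sigma v}(t)$ are geodesics, so the variation formulas for the energy give, at $y$,
\[
\nabla\rho=2\gamma'(1),\qquad
\Hess\rho(v,v)=2\int_0^1\bigl(|v|^2-t^2R(v,\gamma',\gamma',v)\bigr)\,dt.
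\]
Parallel transport commutes with $I,J,K$. When we sum over $v=E,IE,JE,KE$, the curvature terms therefore cancel by \eqref{curvature}.
\end{proof}

\begin{definition}
A Killing field $U$ has \emph{speed} $c\ge0$ if, possibly after a constant rotation of $(I,J,K)$, the endomorphism $\nabla U-cI$ commutes with $I$, $J$ and $K$.
\end{definition}

For a parallel endomorphism $q$ one has
\begin{equation}
\label{lie}
\mathcal L_Uq=[q,\nabla U].
\end{equation}
Thus the fields of speed zero are the triholomorphic ones. A field of positive speed fixes $I$ and rotates $J$ and $K$.

\begin{prop}
\label{inequality}
Let $U$ be a Killing field of speed $c$. Where $U\neq0$, let $h\coloneqq|U|^{-2}$, let $L$ be the quaternionic line containing $U$, and let $\nabla^\perp h$ be the component of $\nabla h$ orthogonal to $L$. Then
\begin{equation}
\label{h}
\tr_L\Hess h\le-\frac{2|\nabla^\perp h|^2}{h}+8c\sqrt h\,|\nabla h|.
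\end{equation}
\end{prop}

\begin{proof}
Write $f=|U|^2$ and $P=\nabla_UU$. Since $U$ is Killing,
\[
\nabla f=-2P,\qquad \Hess f(Y,Y)=2|\nabla_YU|^2-2R(Y,U,U,Y).
\]
We have $\nabla U=A+cI$ with $A$ commuting with $I,J,K$, and $P=AU+cIU$. Hence
\[
\nabla_{IU}U=IP,\qquad \nabla_{JU}U=J(P-2cIU),\qquad \nabla_{KU}U=K(P-2cIU).
\]
Take the trace of $\Hess f$ over $L$. The curvature terms cancel by \eqref{curvature}, so
\[
\tr_L\Hess f=\frac{4|P|^2+4|P-2cIU|^2}{f}
\ge\frac{8|P|^2}{f}-\frac{16c|P|}{\sqrt f}
=\frac{2|\nabla f|^2}{f}-\frac{8c|\nabla f|}{\sqrt f}.
\]
Now $\Hess h=-f^{-2}\Hess f+2f^{-3}\,df\otimes df$, and therefore
\[
\tr_L\Hess h\le-2f^{-3}|\nabla^\perp f|^2+8cf^{-5/2}|\nabla f|.
\]
This is \eqref{h}, because $\nabla h=-f^{-2}\nabla f$.
\end{proof}

From now on we set $h=+\infty$ at the zeros of $U$.

\begin{theorem}
\label{comparison}
Let $U$ be a Killing field of speed $c$ on a complete hyperk\"ahler manifold, and let $s>0$. Let $w$ be a smooth positive function on $[s^2,\infty)$ that tends to zero at infinity and satisfies $w'<0$ and
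\begin{equation}
\label{condition}
\min\left\{\frac{t\,w''(t)}{|w'(t)|},\ \frac{2t\,|w'(t)|}{w(t)}\right\}>2+4c\sqrt{t\,w(t)}\qquad\text{for all }t\ge s^2.
\end{equation}
If $h\ge w(r^2)$ on $\{r=s\}$, then $h\ge w(r^2)$ on $\{r\ge s\}$.
\end{theorem}

\begin{proof}
Suppose that $h-w(r^2)$ is negative somewhere on $\{r\ge s\}$. Since $h>0$ and $w$ tends to zero, its sublevel sets at negative values are closed and bounded, hence compact. So it attains a negative minimum $-\varepsilon$ at some point $y$. There $r>s$ and $U\neq0$.

Take $\rho$ as in Proposition~\ref{barrier}. As $w$ is decreasing, near $y$ we have
\[
h-w(\rho)\ge h-w(r^2)\ge-\varepsilon,
\]
with equality at $y$. Thus the smooth function $h-w(\rho)$ has a local minimum at $y$. Let $L\subset T_yM$ be the quaternionic line containing $U$. Define $\ell\in[0,1]$ by requiring the projection of $\nabla\rho$ to $L$ to have squared norm $4\rho\ell$. At $y$ we obtain
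\[
\nabla h=w'\nabla\rho,\qquad \tr_L\Hess h\ge4\rho\ell\,w''+8w'.
\]
Comparing with \eqref{h} gives
\[
4\rho\ell\,w''+8w'\le-\frac{8\rho(1-\ell)(w')^2}{h}+16c\sqrt{\rho h}\,|w'|.
\]
Divide by $4|w'|$ and use $0<h=w-\varepsilon<w$. The result is
\[
\ell\,\frac{\rho\,w''}{|w'|}+(1-\ell)\,\frac{2\rho\,|w'|}{w}\le2+4c\sqrt{\rho w},
\]
which contradicts \eqref{condition}.
\end{proof}

\begin{remark}
Replacing the distance by a smooth barrier is Calabi's device \cite{Calabi58}. Kong, Li and Zhou \cite{KLZ} used curvature sums over quaternionic lines in comparison theorems for quaternionic K\"ahler manifolds. The closest argument we know is Liu's proof of the three-circle theorem for holomorphic functions \cite{Liu}, where a maximum principle is applied on a single complex line. In our proof the line is determined by $U$ and need not contain the radial direction. The gradient term in \eqref{h} compensates for this.
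\end{remark}

\section{The triholomorphic case}
\label{tri}

\begin{theorem}
\label{linear}
Let $U$ be a triholomorphic Killing field on a complete hyperk\"ahler manifold, and let $o$ be any point.
\begin{enumerate}
\item The function $m(s)/s$ is non-increasing on $(0,\infty)$. In particular, $U$ has at most linear growth.
\item If $U$ vanishes at $o$, then $|U|\le\lVert(\nabla U)_o\rVert\,r$ on $M$, where $\lVert{}\cdot{}\rVert$ is the operator norm.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $U\not\equiv0$. Fix $s>0$ and $p>1$, and set
\[
w(t)\coloneqq m(s)^{-2}(s^2/t)^p.
\]
The two quantities on the left of \eqref{condition} equal $p+1$ and $2p$. Both exceed $2$, so the condition holds with $c=0$. On $\{r=s\}$ we have $h\ge m(s)^{-2}=w(s^2)$. Theorem~\ref{comparison} then gives $|U|\le m(s)(r/s)^p$ on $\{r\ge s\}$. Letting $p\to1$ we find
\begin{equation}
\label{slope}
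|U|\le\frac{m(s)}{s}\,r\qquad\text{on }\{r\ge s\}.
\end{equation}
Since $|U|\le m(s)$ on $B_s$, this yields $m(s')\le m(s)s'/s$ for all $s'\ge s$, which is the first claim. If $U_o=0$, then $m(s)/s\to\lVert(\nabla U)_o\rVert$ as $s\to0$, and the second claim follows from \eqref{slope}.
\end{proof}

\begin{remark}
The three components of a moment map for $U$ have gradients $IU,JU,KU$. Hyperk\"ahler moment maps on complete manifolds therefore grow at most quadratically.
\end{remark}

\begin{example}
On $\mathbb H^n$ take $U_x=Ax$ with $A\in\mathfrak{sp}(n)$, and $o=0$. Then $m(s)/s=\lVert A\rVert$ for all $s$, so both parts of the theorem are sharp.
\end{example}

\begin{example}
Consider a Gibbons--Hawking metric $V\,|dx|^2+V^{-1}\theta^2$ over $\mathbb R^3$ \cite{GH}, with
\[
V=a+\sum_{i=1}^k\frac1{2|x-x_i|},\qquad a\ge0.
\]
The generator $U$ of the circle action has norm $V^{-1/2}$. Let $o$ be one of its zeros, so that $m(s)/s\to1$ as $s\to0$. If $a=0$, then $r\sim\sqrt{2k|x|}$ at infinity, and $m(s)/s$ tends to $1/k$ as $s\to\infty$. If $a>0$, then $U$ is bounded and the limit is zero.
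\end{example}

\section{The rotating case}
\label{rotating}

\begin{prop}
\label{log}
Let $U\not\equiv0$ be a Killing field of speed $c$ on a complete hyperk\"ahler manifold. Put $\Lambda\coloneqq\max\{2c,\ m(e)/(2e)\}$, where $\log e=1$. Then $|U|\le2\Lambda\,r\log r$ on $\{r\ge e\}$.
\end{prop}

\begin{proof}
For $t\ge e^2$ write $\lambda=\log t$, and set $w(t)\coloneqq(\Lambda^2t\lambda^2)^{-1}$. Then $w'=-(1+2/\lambda)w/t$, and
\[
\frac{t\,w''}{|w'|}=2+\frac2\lambda+\frac{2}{\lambda(\lambda+2)},\qquad
\frac{2t\,|w'|}{w}=2+\frac4\lambda,\qquad
4c\sqrt{tw}=\frac{4c}{\Lambda\lambda}\le\frac2\lambda.
\]
Hence \eqref{condition} holds. On $\{r=e\}$ we have $h\ge(2e\Lambda)^{-2}=w(e^2)$. By Theorem~\ref{comparison}, $|U|\le\Lambda r\log r^2$ on $\{r\ge e\}$.
\end{proof}

\begin{theorem}
\label{all}
For every Killing field $U$ on a complete hyperk\"ahler manifold there is a constant $C$ such that
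\begin{equation}
\label{rlogr}
|U|\le C(2+r)\log(2+r).
\end{equation}
\end{theorem}

\begin{proof}
Fix a lift of $o$ to the universal cover. Each point of $M$ has a lift whose distance from it equals $r$, so we may assume that $M$ is simply connected.

Let $M=M_0\times M_1\times\dots\times M_k$ be the de Rham decomposition, with $M_0$ Euclidean and the other factors irreducible. The holonomy group is the product of the holonomy groups of the factors, and $I,J,K$ commute with it. They therefore preserve each $TM_i$, so every factor is hyperk\"ahler. Moreover $U=U_0+\dots+U_k$, where $U_i$ is a Killing field on $M_i$ \cite[Chapter VI, Theorem 3.5]{KN}. The field $U_0$ is affine and grows at most linearly. By Proposition~\ref{log}, it remains to show that each $U_i$ with $i\ge1$ has a speed.

By Schur's lemma, the parallel endomorphisms of $TM_i$ form a real division algebra. It contains $\mathbb H=\operatorname{Span}\{1,I,J,K\}$, so it equals $\mathbb H$. Isometries act on this algebra by automorphisms. Hence $\mathcal L_{U_i}$ is a derivation of $\mathbb H$, and so it has the form $q\mapsto[q,b]$ with $b\in\operatorname{Span}\{I,J,K\}$. By \eqref{lie}, $\nabla U_i-b$ commutes with $I,J,K$. After a rotation of the triple we have $b=cI$ with $c\ge0$.
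\end{proof}

The proof of the next result is Hitchin's argument for fields of linear growth \cite{Hitchin}, with a different cut-off function.

\begin{corollary}
On a complete hyperk\"ahler manifold, the identity component of the isometry group fixes every $L^2$ harmonic form.
\end{corollary}

\begin{proof}
Let $\alpha$ be an $L^2$ harmonic form. It is closed and coclosed because $M$ is complete. Let $\phi_t$ be the flow of a Killing field $U$. It suffices to show that $\beta\coloneqq\phi_1^*\alpha-\alpha$ vanishes. This form is in $L^2$ and coclosed. By Cartan's formula $\beta=d(\iota_U\bar\alpha)$, where $\bar\alpha=\int_0^1\phi_t^*\alpha\,dt$ is also in $L^2$.

For large $s$, let $\chi_s$ equal $1$ on $B_s$ and $\max\{0,\ 1+\log\log s-\log\log r\}$ elsewhere. This is a Lipschitz function with compact support. By \eqref{rlogr}, $|d\chi_s||U|\le C'$ with $C'$ independent of $s$. Since $d^*\beta=0$,
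\[
\int_M\chi_s|\beta|^2=-\int_M\langle d\chi_s\wedge\iota_U\bar\alpha,\beta\rangle\le C'\int_{M\setminus B_s}|\bar\alpha||\beta|.
\]
Letting $s\to\infty$ gives $\beta=0$.
\end{proof}

\section{The complexified action}
\label{action}

\begin{theorem}
\label{complexify}
Let $(M,g,I,J,K)$ be a complete hyperk\"ahler manifold.
\begin{enumerate}
\item If $U$ and $V$ are Killing fields, then $U+IV$ is complete.
\item Every action of a compact Lie group $G$ by isometries preserving $I$ extends to a holomorphic action of $G^{\mathbb C}$ on $(M,I)$.
\end{enumerate}
In particular, a tri-Hamiltonian action is integrable for every complex structure $aI+bJ+cK$ with $a^2+b^2+c^2=1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{all}, the function $\log\log(2+r)$ is uniformly Lipschitz in time along the integral curves of $U+IV$. Such a curve stays in a compact set on every bounded time interval, which proves the first part.

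For the second, assume first that $G$ is connected. The fields $U_\xi$ are holomorphic, so $\xi+i\eta\mapsto U_\xi+IU_\eta$ is an infinitesimal action of $\mathfrak g\otimes\mathbb C$. All these fields are complete. By a theorem of Palais \cite{Palais}, an infinitesimal action of a finite-dimensional Lie algebra by complete fields comes from an action of the corresponding simply connected group. We thus obtain an action of the universal cover of $G^{\mathbb C}$. It is holomorphic, since its generators are holomorphic and depend complex linearly on $\xi+i\eta$.

The inclusion $G\subset G^{\mathbb C}$ is a homotopy equivalence. The kernel of the covering map of $G^{\mathbb C}$ therefore lies in the universal cover of $G$, and coincides with the kernel of its projection to $G$. This kernel acts trivially, so the action descends to $G^{\mathbb C}$.

For general $G$ with identity component $G_0$, we have $G^{\mathbb C}=G\cdot G_0^{\mathbb C}$ and $G\cap G_0^{\mathbb C}=G_0$. The actions of $G$ and $G_0^{\mathbb C}$ agree on $G_0$. They are compatible with conjugation, because $k_*(IU_\xi)=IU_{\mathrm{Ad}_k\xi}$ for $k\in G$. Hence they combine to an action of $G^{\mathbb C}$.
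\end{proof}

\begin{example}
Neither hypothesis on $M$ can simply be omitted. A non-trivial circle in $\mathrm{Sp}(1)$ acts on the unit ball of $\mathbb H$, which is hyperk\"ahler but incomplete. Rotations act on the Poincar\'e disc, which is complete and K\"ahler. Neither action extends to $\mathbb C^*$, because a bounded domain admits no non-constant holomorphic map from $\mathbb C^*$.
\end{example}

Now let the action be tri-Hamiltonian and put $\mu_{\mathbb C}=\mu_J+i\mu_K$. A point is \emph{semistable} if the closure of its $G^{\mathbb C}$-orbit meets $\mu_I^{-1}(0)$. Let $\mu_{\mathbb C}^{-1}(0)^{ss}/\!\!/G^{\mathbb C}$ be the analytic Hilbert quotient of the semistable part of $\mu_{\mathbb C}^{-1}(0)$. In it, two points are identified when their orbit closures meet inside the semistable set.

\begin{corollary}
Let a compact Lie group $G$ act on a complete hyperk\"ahler manifold with hyperk\"ahler moment map $\mu$.
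\begin{enumerate}
\item The inclusion of $\mu^{-1}(0)$ induces a homeomorphism
\[
\mu^{-1}(0)/G\cong\mu_{\mathbb C}^{-1}(0)^{ss}/\!\!/G^{\mathbb C},
\]
so the hyperk\"ahler quotient is a complex analytic space.
\item The connected components of the orbit-type pieces form a complex Whitney stratification of this space.
\end{enumerate}
\end{corollary}

\begin{proof}
Mayrand \cite{Mayrand}, building on \cite{HL,Sjamaar}, proves both statements for every tri-Hamiltonian action of a compact group that extends to a holomorphic action of $G^{\mathbb C}$ on $(M,I)$. Theorem~\ref{complexify} provides the extension.
\end{proof}

\section{The Ricci-flat case}
\label{flat}

Identity \eqref{curvature} is not available on a general Ricci-flat manifold. We use instead an integral bound for the Hessian of a distance function along a minimising geodesic. Bounds of this type go back to Calabi \cite{Calabi67} and are central in the work of Colding and Naber \cite{CN}. We keep the notations $o$, $r$, $B_s$ and $m(s)$.

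\begin{theorem}
\label{ricci}
Let $U$ be a Killing field on a complete Ricci-flat manifold of dimension $n\ge3$. Then there is a constant $C$ such that
\[
|U|\le C(1+r)^p,\qquad p=\tfrac12\bigl(1+\sqrt{n-1}\bigr).
\]
\end{theorem}

\begin{proof}
Assume $U\not\equiv0$ and write $\kappa=\sqrt{n-1}$. The closure of the flow of $U$ in the isometry group is an Abelian group that acts properly and preserves $|U|$. Its orbit $N$ through $o$ is a closed submanifold. If $N=M$ then $|U|$ is constant, so assume $N\ne M$. Let $\delta$ be the distance from $N$. By invariance, $|U|\le m(1)$ on $\{\delta\le1\}$.

Fix $s\ge1$. For a unit normal vector $v$ to $N$, let $\gamma(t)=\exp(tv)$, and let $T=T(v)$ be the minimum of $s$ and the cut distance of $N$ in the direction $v$. We first show that
\begin{equation}
\label{ray}
\log|U_{\gamma(\tau)}|\le\log m(1)+4\kappa+p\log s+\frac\kappa2\log\frac{T}{T-\tau}\qquad\text{for }0<\tau<T.
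\end{equation}
This is clear for $\tau\le1$, so let $\tau>1$.

The function $\delta$ is smooth near $\gamma((0,T))$. Put $S=\Hess\delta$ and $H=\tr S$. Ricci-flatness gives $H'=-|S|^2$. Since $U$ preserves $\delta$, it is orthogonal to $\gamma'$ and satisfies $\nabla_{\gamma'}U=SU$. Thus $U$ vanishes everywhere or nowhere on $\gamma((0,T))$, and we may assume the latter. Set $a\coloneqq(\log|U|)'=S(U,U)/|U|^2$. As $S\gamma'=0$,
\[
|S|^2\ge a^2+\frac{(H-a)^2}{n-2}.
\]
For a Lipschitz function $\varphi$ with compact support in $(0,T)$, integration by parts gives
\[
\int\varphi^2|S|^2=2\int\varphi\varphi'H\le2\int\varphi\varphi'a+\int\frac{\varphi^2(H-a)^2}{n-2}+(n-2)\int(\varphi')^2.
\]
Combining the last two inequalities, we get
\begin{equation}
\label{hardy}
\int(\varphi a-\varphi')^2\le\kappa^2\int(\varphi')^2.
\end{equation}

Take $\varphi=\sqrt{t(T-t)/T}$ on $[1,\tau]$, and extend it linearly to zero across $[\frac12,1]$ and $[\tau,\frac12(\tau+T)]$. Each linear piece contributes at most $2$ to $\int(\varphi')^2$. On $[1,\tau]$ we have $(\varphi')^2\le1/(4\varphi^2)$. So $\int(\varphi')^2\le\lambda/4+4$, where
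\[
\lambda\coloneqq\int_1^\tau\varphi^{-2}=\log\frac{\tau(T-1)}{T-\tau}\le\log s+\log\frac T{T-\tau}.
\]
By \eqref{hardy} and the Cauchy--Schwarz inequality,
\[
\int_1^\tau\Bigl(a-\frac{\varphi'}\varphi\Bigr)\le\kappa\sqrt{\lambda(\lambda/4+4)}\le\kappa\Bigl(\frac\lambda2+4\Bigr).
\]
Since $\varphi(\tau)/\varphi(1)\le\sqrt s$ and $|U_{\gamma(1)}|\le m(1)$, this proves \eqref{ray}.

Next we average the last term of \eqref{ray}. Let $\Theta(t)$ be the volume density of the normal exponential map along $\gamma$, so that $(\log\Theta)'=H$. From $H'\le-H^2/(n-1)$ on $(0,T)$ we get $H\le(n-1)/t$. Hence $\Theta(t)\le4^{n-1}\Theta(t')$ whenever $T/4\le t'\le T/2\le t<T$. Averaging over $t'$ gives $\Theta\le4^nT^{-1}\int_0^T\Theta$ on $[T/2,T)$. The function $\log(T/(T-t))$ is less than $1$ on $(0,T/2]$ and has integral $T$ over $(0,T)$. Therefore
\begin{equation}
\label{average}
\int_0^T\Theta(t)\log\frac T{T-t}\,dt\le(1+4^n)\int_0^T\Theta(t)\,dt.
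\end{equation}

Define
\[
u\coloneqq\max\bigl\{0,\ \log|U|-\log m(1)-4\kappa-p\log s\bigr\}.
\]
Consider the segments $\gamma((0,T))$ starting on $N\cap B_{2s}$. They are pairwise disjoint, lie in $B_{3s}$, and cover $B_s$ up to a null set. Integrating \eqref{ray} and \eqref{average} over their initial vectors, and then using the Bishop--Gromov inequality, we find
\[
\int_{B_s}u\le\frac\kappa2(1+4^n)\Vol(B_{3s})\le C_1\Vol(B_s),
\]
where $C_1$ depends only on $n$.

Finally, $u$ is subharmonic. Indeed, for $f=|U|^2$, Bochner's formula and the skew-symmetry of $\nabla U$ give
\[
\Delta f=2|\nabla U|^2\ge\frac{4|\nabla_UU|^2}{f}=\frac{|\nabla f|^2}{f},
\]
so $\Delta\log f\ge0$ where $f>0$. When the Ricci curvature is non-negative, the mean value inequality of Li and Schoen \cite{LS} bounds the supremum of a non-negative subharmonic function on $B_{s/2}$ by a dimensional constant times its average on $B_s$. Thus $u\le C_2$ on $B_{s/2}$, with $C_2$ depending only on $n$. In other words, $m(s/2)\le e^{C_2+4\kappa}m(1)s^p$ for every $s\ge1$.
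\end{proof}

\begin{remark}
The differential of a multi-moment map for a torus action \cite{MS} is the contraction of a closed form with generators of the action. When the form is parallel and the action is isometric, Theorem~\ref{ricci} shows that the map has polynomial growth. This applies to complete Calabi--Yau, $\mathrm G_2$- and $\mathrm{Spin}(7)$-manifolds.
\end{remark}

\end{document}
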